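\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A Short Proof of the Endpoint Estimate for Bergman Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wK}{\widehat{K}}

\begin{document}

\begin{abstract}
Christopherson, Huo, Wagner, and Zeytuncu showed that a holomorphic function $b$ on the unit ball is a Bloch function exactly when the commutator of $\bar b$ with the Bergman projection obeys an $L\log L$ distributional inequality. We give a short proof of their theorem. A numerical inequality, applied under the integral sign, bounds the commutator by two positive operators that do not depend on the symbol. One is bounded on $L^2$ by Schur's test, and the other is of weak type $(1,1)$ by a nearest-point argument. The proof uses no dyadic structure, covering lemma, maximal function, or John--Nirenberg inequality.
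\end{abstract}

\maketitle

\section{Introduction}

Write $\B$ for the unit ball of $\C^n$ and $V$ for Lebesgue measure. With $c_n=n!/\pi^n$, the \emph{Bergman projection} and its positive counterpart are
\[
Pf(z)=c_n\int_{\B}\frac{f(w)\,dV(w)}{(1-\langle z,w\rangle)^{n+1}},\qquad
P^+f(z)=c_n\int_{\B}\frac{f(w)\,dV(w)}{|1-\langle z,w\rangle|^{n+1}}.
\]
When $f$ and $bf$ are integrable, the \emph{commutator} $[\bar b,P]f=\bar b\,Pf-P(\bar bf)$ is given by
\begin{equation}\label{eq:comm}
[\bar b,P]f(z)=c_n\int_{\B}\frac{\overline{b(z)}-\overline{b(w)}}{(1-\langle z,w\rangle)^{n+1}}\,f(w)\,dV(w).
\end{equation}
The \emph{Bloch space} $\Bl$ consists of the holomorphic $b$ with $\|b\|_{\Bl}=\sup_{z}(1-|z|)|\nabla b(z)|<\infty$.

For singular integrals on Euclidean space, the $L^p$ theory of commutators with BMO symbols goes back to Coifman, Rochberg, and Weiss \cite{CRW}. P\'erez \cite{Perez} found that at $p=1$ the weak-type bound must be replaced by an $L\log L$ inequality, and Accomazzo \cite{Acc} showed that such inequalities characterize BMO; see \cite{WW} for recent refinements. In the Bergman setting, Axler \cite{Axler} identified the Bloch functions on the disk as the holomorphic symbols with an $L^2$-bounded commutator; for the ball, see \cite{BBCZ}. The endpoint case was settled by Christopherson, Huo, Wagner, and Zeytuncu. In their theorem, $E(z,\hat r)$ is a polydisk comparable to the Bergman ball with center $z$ and radius $r$ (see Section \ref{sec:polydisks}).

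\begin{atheorem}[\cite{CHWZ}]\label{thm:main}
For a holomorphic function $b$ on $\B$, each of the following conditions implies the others.
\begin{enumerate}
\item $b\in\Bl$.
\item For some $C>0$, every bounded, compactly supported $f$ and every $\lambda>0$ satisfy
\[
\big|\{|[\bar b,P]f|>\lambda\}\big|\le C\int_{\B}\frac{|f|}{\lambda}\Big(1+\log^+\frac{|f|}{\lambda}\Big)\,dV.
\]
\item For some $C>0$, every measurable $A\subset\B$ and every $\lambda>1$ satisfy
\[
\big|\{|[\bar b,P]\one_A|>\lambda\}\big|\le C|A|/\lambda.
\]
\item For some $C,r>0$, every $z\in\B$ and every $\lambda>1$ satisfy
\[
\big|\{|[\bar b,P]\one_{E(z,\hat r)}|>\lambda\}\big|\le C|E(z,\hat r)|/\lambda.
\]
\end{enumerate}
\end{atheorem}

The difficult implication is $(1)\Rightarrow(2)$. The proof in \cite{CHWZ}, the only one known to us, adapts the sparse method of Lerner, Ombrosi, and Rivera-R\'{\i}os \cite{LOR}. It dominates the commutator by two sums over dyadic tents. These are then estimated with a John--Nirenberg inequality, an Orlicz maximal function, and a decomposition of the tents by size and by generation.

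We replace all of this by one pointwise inequality. It gives a slightly stronger estimate, for any symbol that grows at most linearly in the Bergman distance $\beta$. Bloch functions have this property.

\begin{atheorem}\label{thm:upper}
Let $M>0$, and let $b$ be a measurable function with $|b(z)-b(w)|\le M(1+\beta(z,w))$ for all $z,w\in\B$. Put $\Phi(t)=t\log^+t+\min(t,1)^2$. Then, for $f\in L\log L(\B)$ and $\lambda>0$,
\[
\big|\{|[\bar b,P]f|>\lambda\}\big|\le C_n\int_{\B}\Phi\Big(\frac{M|f|}{\lambda}\Big)\,dV,
\]
where $C_n$ depends only on $n$.
\end{atheorem}

The pointwise inequality, with $u=M|f|/\lambda$, is
\begin{equation}\label{eq:key}
\lambda^{-1}\,|[\bar b,P]f|\le 2P^+(u\log^+u)+2Q(\min(u,1)),
\end{equation}
where $Q$ is obtained from $P^+$ by multiplying its kernel by $e^{\beta/2}$. The first term needs only a weak-type $(1,1)$ bound, and the second only an $L^2$ bound. We prove both, in a few lines each.

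What we believe to be new is the splitting \eqref{eq:key}; its ingredients are familiar. It rests on Young's inequality for $t\log t$ and $e^t$, which enters \cite{Perez, LOR, CHWZ} in averaged form, as a H\"older inequality for Orlicz norms. Exponentiating the symbol recalls the conjugation argument of \cite{CRW}. Schur's test with powers of $1-|z|^2$ is the usual route to $L^p$ bounds in this subject \cite{FR, Axler, BBCZ}. The weak-type bound for $P^+$ is known \cite{Bek}. Our proof of it borrows the weak maximum principle for quasimetric kernels from potential theory; see Quinn and Verbitsky \cite{QV}, who also use that principle for weak-type inequalities. For the easier implication $(4)\Rightarrow(1)$ we follow \cite{CHWZ}, but finish with Cauchy's estimate and so bypass BMO.

Section \ref{sec:prelim} lists the textbook facts we need. Section \ref{sec:fail} recalls why the logarithm cannot be dropped. Section \ref{sec:nec} proves necessity of the Bloch condition, and Section \ref{sec:suff} proves Theorem \ref{thm:upper} and completes Theorem \ref{thm:main}. Section \ref{sec:further} applies the method to other symbols and to iterated commutators, and the Appendix treats a variant of condition (4). The proof of the two theorems lies entirely in Sections \ref{sec:prelim}, \ref{sec:nec}, and \ref{sec:suff}.

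\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|A|=V(A)$ and
\[
d(z,w)=|1-\langle z,w\rangle|,\qquad h(z)=1-|z|^2.
\]
Note that $1-|w|\le d(z,w)\le2$. Constants implied by $\lesssim$ and $\sim$ depend only on $n$, unless we say otherwise.

\subsection{The Bergman Metric and Three Classical Facts}
Let $\varphi_z$ be the involutive automorphism of $\B$ exchanging $0$ and $z$. The Bergman distance is $\beta(z,w)=\frac12\log\frac{1+|\varphi_z(w)|}{1-|\varphi_z(w)|}$. The identity $1-|\varphi_z(w)|^2=h(z)h(w)/d(z,w)^2$ \cite[Theorem 2.2.2]{Rudin} gives
\begin{equation}\label{eq:beta}
e^{\beta(z,w)}=\frac{1+|\varphi_z(w)|}{\sqrt{1-|\varphi_z(w)|^2}}\le\frac{2\,d(z,w)}{\sqrt{h(z)h(w)}}.
\end{equation}
We use three standard facts. First, $\sqrt d$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rudin}:
\begin{equation}\label{eq:triangle}
d(z,\zeta)^{1/2}\le d(z,w)^{1/2}+d(w,\zeta)^{1/2}.
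\end{equation}
Second, the Forelli--Rudin estimate \cite[Proposition 1.4.10]{Rudin}, with parameters $t=-3/4$ and $c=1/4$, reads
\begin{equation}\label{eq:FR}
\int_{\B}\frac{h(w)^{-3/4}}{d(z,w)^{n+1/2}}\,dV(w)\lesssim h(z)^{-1/4}.
\end{equation}
Third, Bloch functions are Lipschitz in the Bergman metric \cite[Theorems 3.4 and 3.6]{Zhu}:
\begin{equation}\label{eq:lip}
|b(z)-b(w)|\lesssim\|b\|_{\Bl}\,\beta(z,w).
\end{equation}

\subsection{Polydisks}\label{sec:polydisks}
For each $z\in\B$, fix an orthonormal basis $e_1,\dots,e_n$ with $z=|z|e_1$. For $\rho>0$, let $E(z,\rho)$ be the image of the unit polydisk $\D^n$ under
\[
\Lambda_{z,\rho}(\xi)=z+\rho\,\xi_1e_1+\sqrt\rho\,(\xi_2e_2+\dots+\xi_ne_n).
\]
Then $|E(z,\rho)|=\pi^n\rho^{n+1}$. If $\rho\le h(z)/(n+3)$, the points of $E(z,\rho)$ satisfy $|w|^2\le|z|^2+(n+2)\rho<1$, so $E(z,\rho)\Subset\B$.

The radius in Theorem \ref{thm:main} is $\hat r=2Rh(z)/(1-R^2|z|^2)$, where $R=\tanh r$. Hence
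\begin{equation}\label{eq:rhat}
2R\,h(z)\le\hat r\le(\sinh 2r)\,h(z).
\end{equation}
In condition (4), $r$ is understood to be such that $E(z,\hat r)\Subset\B$ for all $z$. This holds for all small $r$, and the argument in \cite{CHWZ} likewise presupposes that the polydisks lie in the ball. The Appendix shows that larger polydisks, cut off at the sphere, may also be allowed.

Let $b$ be holomorphic and $E=E(z,\rho)\Subset\B$. The kernel in \eqref{eq:comm} is antiholomorphic in the variable of integration, so the mean value property gives the following formula from \cite{CHWZ}:
\begin{equation}\label{eq:test}
|[\bar b,P]\one_E(w)|=c_n|E|\,\frac{|b(w)-b(z)|}{d(z,w)^{n+1}},\qquad w\in\B.
\end{equation}

\section{Failure of the weak-type $(1,1)$ bound}\label{sec:fail}

The result of this section and its proof come from \cite{CHWZ}. Applied to the unbounded Bloch function $\log(1-z_1)$, it shows that the logarithm in (2) and the restriction $\lambda>1$ in (3) cannot be removed.

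\begin{proposition}
For holomorphic $b$, the commutator $[\bar b,P]$ is of weak type $(1,1)$, or of restricted weak type $(1,1)$, exactly when $b$ is bounded.
\end{proposition}

\begin{proof}
If $b$ is bounded, then $|[\bar b,P]f|\le2\|b\|_\infty P^+|f|$, and Lemma \ref{lem:weak} below applies. Conversely, assume the restricted weak-type bound. By \eqref{eq:test} and $d\le2$, there is a constant $C$ with $|\{|b-b(z)|>s\}|\le C/s$ for all $z\in\B$ and $s>0$. Fix $s$ with $C/s<|\frac12\B|$. For every $z$, some $w\in\frac12\B$ then has $|b(w)-b(z)|\le s$. Thus $|b(z)|\le s+\sup_{\frac12\B}|b|$.
\end{proof}

\section{Necessity of the Bloch condition}\label{sec:nec}

\begin{proposition}\label{prop:nec}
A holomorphic function $b$ satisfying condition \textup{(4)} of Theorem \ref{thm:main} belongs to $\Bl$.
\end{proposition}

\begin{proof}
Constants here may depend on $n$, $r$, and $C$, but not on $z$. Fix $z\in\B$, and put $\rho=\hat r$ and $E=E(z,\rho)$. By \eqref{eq:rhat}, $\rho\sim h(z)$. For $w\in E$ we have $d(z,w)\le h(z)+\rho\lesssim\rho$, so \eqref{eq:test} gives
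\[
|[\bar b,P]\one_E(w)|\ge c\,|b(w)-b(z)|
\]
with $c=c(n,r)>0$. By (4), the holomorphic function $g=c\,(b\circ\Lambda_{z,\rho}-b(z))$ on $\D^n$ satisfies $|\{|g|>\lambda\}|\le C\pi^n/\lambda$ for $\lambda>1$. Therefore
\[
\int_{\D^n}|g|^{1/2}\,dV\le\pi^n+\int_1^\infty|\{|g|>s^2\}|\,ds\le\pi^n(1+C).
\]
Since $|g|^{1/2}$ is subharmonic, $|g(\xi)|\lesssim1$ for $|\xi|\le1/2$, and Cauchy's estimate gives $|\nabla g(0)|\lesssim1$. As $\sqrt\rho\ge\rho$, the chain rule gives $|\nabla g(0)|\ge c\rho|\nabla b(z)|$. Hence $h(z)|\nabla b(z)|\lesssim1$.
\end{proof}

\section{Sufficiency of the Bloch condition}\label{sec:suff}

Define
\[
Qg(z)=c_n\int_{\B}\frac{e^{\beta(z,w)/2}}{d(z,w)^{n+1}}\,g(w)\,dV(w).
\]
Both $P^+$ and $Q$ have positive symmetric kernels, and $P^+g\le Qg$ for $g\ge0$.

\begin{lemma}\label{lem:schur}
The operator $Q$, and hence also $P^+$, is bounded on $L^2(\B)$.
\end{lemma}

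\begin{proof}
By \eqref{eq:beta}, the kernel of $Q$ is $\lesssim h(z)^{-1/4}h(w)^{-1/4}d(z,w)^{-n-1/2}$. So \eqref{eq:FR} gives $Q(h^{-1/2})\lesssim h^{-1/2}$. For $g\ge0$, the Cauchy--Schwarz inequality gives $(Qg)^2\le Q(h^{-1/2})\,Q(g^2h^{1/2})$. By symmetry of the kernel,
\[
\int_{\B}(Qg)^2\,dV\lesssim\int_{\B}h^{-1/2}\,Q(g^2h^{1/2})\,dV=\int_{\B}g^2h^{1/2}\,Q(h^{-1/2})\,dV\lesssim\int_{\B}g^2\,dV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
If $0\le g\in L^1(\B)$ and $\lambda>0$, then $\lambda\,|\{P^+g>\lambda\}|\lesssim\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $G=\{P^+g>\lambda\}$; we may assume $|G|>0$. If $N$ is the norm of $P^+$ on $L^2$, then $\int_GP^+\one_G\,dV\le N|G|$. By Chebyshev's inequality, the set
\[
F=\{z\in G:P^+\one_G(z)\le2N\}
\]
has $|F|\ge|G|/2$.

We claim that $P^+\one_F\lesssim1$ on all of $\B$. Fix $w\in\B$. Since $\inf_{z\in F}d(z,w)>0$, we can choose $w^*\in F$ with $d(w^*,w)\le4\,d(z,w)$ for all $z\in F$. Then \eqref{eq:triangle} gives $d(z,w^*)\le9\,d(z,w)$ for all $z\in F$, and so
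\[
P^+\one_F(w)\le9^{n+1}P^+\one_F(w^*)\le9^{n+1}\cdot2N.
\]
This proves the claim. Consequently
\[
\lambda|G|\le2\lambda|F|\le2\int_FP^+g\,dV=2\int_{\B}g\,P^+\one_F\,dV\lesssim\|g\|_{L^1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $x,t\ge0$ and $m=\max(x,1)$. Since $2\log y\le y$ for $y>0$,
\[
t=2\log m+2\log(e^{t/2}/m)\le2\log^+x+e^{t/2}/m.
\]
Multiplying by $x$ gives
\begin{equation}\label{eq:young}
xt\le2x\log^+x+\min(x,1)\,e^{t/2}.
\end{equation}
Put $u=M|f|/\lambda$, and apply \eqref{eq:young} with $x=u(w)$ and $t=1+\beta(z,w)$. As $\sqrt e<2$,
\[
\lambda^{-1}|b(z)-b(w)|\,|f(w)|\le2u(w)\log^+u(w)+2\min(u(w),1)\,e^{\beta(z,w)/2}.
\]
Integrating in $w$ against $c_n\,d(z,w)^{-n-1}$ shows that \eqref{eq:comm} converges absolutely and that \eqref{eq:key} holds. Lemma \ref{lem:weak}, Chebyshev's inequality, and Lemma \ref{lem:schur} now give
\begin{align*}
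\big|\{|[\bar b,P]f|>\lambda\}\big|
&\le\big|\{P^+(u\log^+u)>\tfrac14\}\big|+\big|\{Q(\min(u,1))>\tfrac14\}\big|\\
&\lesssim\int_{\B}u\log^+u\,dV+\int_{\B}\min(u,1)^2\,dV.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi(t)=t(1+\log^+t)$, so that $\Phi(Mt)\le\psi(Mt)\le\psi(M)\psi(t)$. If $b\in\Bl$, then Theorem \ref{thm:upper} applies by \eqref{eq:lip}. It yields the inequality in (2) for every $f\in L\log L$. Taking $f=\one_A$ gives (3), because $\psi(1/\lambda)=1/\lambda$ for $\lambda>1$. Either of (2) and (3), applied to $\one_{E(z,\hat r)}$ with $r$ small, gives (4). Finally, (4) implies (1) by Proposition \ref{prop:nec}.
\end{proof}

\section{Further Extensions}\label{sec:further}

The argument used $\beta$ only through Lemma \ref{lem:schur}, so it has the following general form.

\begin{proposition}\label{prop:general}
Let $\alpha,\delta>0$, and let $\tau\ge0$ be measurable on $\B\times\B$. Suppose that the operator $Q_\tau$ with kernel $e^{\delta\tau}d^{-n-1}$ is bounded on $L^2(\B)$. If the kernel of an integral operator $T$ is at most a constant times $\tau^\alpha d^{-n-1}$ in modulus, then there is a constant $C$ such that, for all $f$ and $\lambda>0$,
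\[
|\{|Tf|>\lambda\}|\le C\int_{\B}\frac{|f|}{\lambda}\Big(1+\log^+\frac{|f|}{\lambda}\Big)^\alpha dV.
\]
\end{proposition}

\begin{proof}
Let $x,t\ge0$ and $m=\max(x,1)$. Either $t\le(2/\delta)\log m$, or else $m<e^{\delta t/2}$, in which case $t^\alpha\le C_{\alpha,\delta}\,e^{\delta t/2}\le C_{\alpha,\delta}\,e^{\delta t}/m$. So $xt^\alpha$ is at most a constant times $x(\log^+x)^\alpha+\min(x,1)e^{\delta t}$. Use this in place of \eqref{eq:young}, with $x=|f(w)|/\lambda$ and $t=\tau(z,w)$, and with $Q_\tau$ in place of $Q$.
\end{proof}

Taking $\tau=1+\beta$, $\delta=1/2$, and $\alpha=k$ gives the $L(\log L)^k$ estimate for the iterated commutator of $P$ with $k$ conjugate Bloch symbols.

We can also recover the $L(\log L)^\varepsilon$ estimate of \cite{CHWZ} for symbols of exponential oscillation, where $0<\varepsilon\le1$. This class is defined through the dyadic tents $\wK$ of \cite{RTW}, and we use the following properties of the tents from that paper. They form finitely many nested families. Each tent contains a set $K$ with $|K|\sim|\wK|$, and these sets are disjoint within each family. Finally, $P^+g\lesssim\sum_K\langle g\rangle_{\wK}\one_{\wK}$ for $g\ge0$, where $\langle\cdot\rangle_{\wK}$ is the average over $\wK$.

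After $b$ is divided by a constant, the hypothesis is that the functions $v_K=\exp(|b-\langle b\rangle_{\wK}|^{1/\varepsilon})$ satisfy $\langle v_K\rangle_{\wK}\lesssim1$. Let $\tau(z,w)=|\frac12(b(z)-b(w))|^{1/\varepsilon}$ and $\delta=1/4$. Then $e^{\tau(z,w)}\le v_K(z)v_K(w)$ for every $K$. For $f,g\ge0$, H\"older's inequality gives
\[
\int_{\B}g\,Q_\tau f\,dV\lesssim\sum_K|K|\,\langle v_K^{1/4}f\rangle_{\wK}\langle v_K^{1/4}g\rangle_{\wK}
\lesssim\int_{\B}\big(\mathcal M(f^{4/3})\,\mathcal M(g^{4/3})\big)^{3/4}dV,
\]
where $\mathcal M$ is the maximal operator over the tents. Since $\mathcal M$ is bounded on $L^{3/2}$, the right side is $\lesssim\|f\|_{L^2}\|g\|_{L^2}$. So Proposition \ref{prop:general} applies to $[\bar b,P]$ with $\alpha=\varepsilon$.

\section{Appendix}

We show that the size restriction on $r$ in condition (4) is inessential. Let $r>0$ be arbitrary and put $A_z=E(z,\hat r)\cap\B$. Suppose that $b$ is holomorphic and integrable on each $A_z$, and that (4) holds with $\one_{A_z}$ as the test function. We prove that $b\in\Bl$, allowing constants to depend on $n$, $r$, and $C$. By Section \ref{sec:polydisks}, $|A_z|\sim|E(z,\hat r)|\sim h(z)^{n+1}$.

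Fix $a\in\B$ with $|a|\ge1/2$, and choose coordinates $(w_1,w')$ in which $a=(1-t,0)$ with $0<t\le1/2$. Let $\rho=t/(n+3)$, $\Delta=E(a,\rho)$, and $z=(1-\eta t,0)$, where $0<\eta<1$. For $w\in\Delta$ and $\zeta\in A_z$ we have
\[
|1-w_1|\sim t,\qquad|w'|^2\le t,\qquad|\zeta'|^2\le2|1-\zeta_1|\lesssim\eta t.
\]
Hence $|w_1-\langle w,\zeta\rangle|\lesssim\sqrt\eta\,t$. Fix $\eta=\eta(n,r)$ so small that $\big((1-w_1)/(1-\langle w,\zeta\rangle)\big)^{n+1}$ has real part at least $1/2$ for all such $w$ and $\zeta$. Then $|P\one_{A_z}|\gtrsim1$ on $\Delta$. The function
\[
v=\frac{[\bar b,P]\one_{A_z}}{P\one_{A_z}}=\bar b-\frac{P(\bar b\one_{A_z})}{P\one_{A_z}}
\]
differs from $\bar b$ by a holomorphic function on $\Delta$. By (4), $|\{w\in\Delta:|v(w)|>\lambda\}|\lesssim|\Delta|/\lambda$ for all $\lambda$ larger than a constant.

Thus $g=v\circ\Lambda_{a,\rho}$ is harmonic on $\D^n$, and $\int_{\D^n}|g|^{1/2}\,dV\lesssim1$ as in Section \ref{sec:nec}. For harmonic $g$, the value of $|g|^{1/2}$ at the center of a ball is at most a dimensional constant times its mean over the ball \cite[Section 9, Lemma 2]{FS}. So $|g(\xi)|\lesssim1$ for $|\xi|\le1/2$, and the first derivatives of $g$ at $0$ are $\lesssim1$. Since $\bar\partial g=\bar\partial(\bar b\circ\Lambda_{a,\rho})$, we conclude that $t|\nabla b(a)|\lesssim1$. Hence $b\in\Bl$.

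\end{document}
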